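\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Full determination of quasilinear terms]{Full determination of anisotropic quasilinear terms from point measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\dv(a(u,\nabla u)\nabla u)=0$, where $a$ is an unknown symmetric matrix. We prove that the normal flux measured at one arbitrary boundary point determines a smooth elliptic law $a(\mu,\eta)\eta$ completely, with no assumption of analyticity, growth or algebraic structure. Excitations from a space of dimension $n+2$, observed along a sequence of points, determine this law for all small gradients. One more dimension gives all gradients when the forward problem is globally solvable. We also recover the Taylor series of a general law from affine excitations and $n$ points, which answers a question of Kian, or from quadratic excitations and one point. The main tools are a partial hodograph transform, which leads to unique continuation in the gradient variable, and a multiscale construction of solutions with a large gradient at the point of measurement.
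\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded connected open set of class $C^{2+\alpha}$, $0<\alpha<1$, with outward unit normal $\nu$. Let $a$ be a map, at least of class $C^3$, from $\R\times\R^n$ to the symmetric positive definite $n\times n$ matrices. We call
\[
A(\mu,\eta)=a(\mu,\eta)\eta
\]
its \emph{flux law}, and we consider the problem
\begin{equation}\label{eq}
\dv A(u,\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\end{equation}
We fix an open interval $I\subset\R$ and an open convex set $G\subset\R^n$ containing $0$, and assume ellipticity on $I\times G$:
\begin{equation}\label{ell}
D_\eta A(\mu,\eta)\zeta\cdot\zeta>0,\qquad (\mu,\eta)\in I\times G,\quad \zeta\in\R^n\setminus\{0\}.
\end{equation}
The choice $I=\R$, $G=\R^n$ is allowed. Since $D_\eta A(\mu,0)=a(\mu,0)$, condition \eqref{ell} is automatic when $I$ is bounded and $G$ is a small ball.

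A solution $u\in C^2(\Ob)$ of \eqref{eq} is \emph{admissible} if $Ju:=(u,\nabla u)$ maps $\Ob$ into $I\times G$. Let $\cD_a$ be the set of data $f$ having an admissible solution. By Proposition \ref{forward}, this solution $u_f$ is unique, and $\cD_a$ contains all data that are $C^{2+\alpha}$-close to a constant $\lambda\in I$. We set
\[
\cN_a(f)(x)=A(Ju_f(x))\cdot\nu(x),\qquad f\in\cD_a,\quad x\in\partial\Omega .
\]
These measurements depend only on the restriction of $A$ to $I\times G$. We ask whether they determine it when few points $x$ or few excitations $f$ are available.

In stationary heat conduction, $A$ is the constitutive relation that gives the heat flux in terms of the temperature and its gradient. In electrical conduction it replaces Ohm's law. The material is homogeneous, but it may be anisotropic, with principal axes that turn as the gradient changes. Its response to strong fields need not be predictable from its response to weak ones, so it is desirable to avoid analyticity assumptions.

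Most work on such problems uses the linearization of Isakov \cite{Is} or the higher order linearization of \cite{KLU,FO,LLLS}. Conductivities depending on $(x,u)$ are treated in \cite{Su,SuU}. For scalar conductivities depending on $(x,u,\nabla u)$ we refer to \cite{CFKKU,LW} and, for partial data, to \cite{WZ}. Certain anisotropic nonlinear perturbations of the Laplacian are considered in \cite{CF}. In these papers the dependence on $\nabla u$ is recovered through Taylor coefficients, and full recovery rests on analyticity. For scalar $a(u,\nabla u)$, Mu\~noz and Uhlmann \cite{MU} also use analyticity. Shankar \cite[Theorems 1 and 3]{Sh} removes it. Under growth conditions, he shows that the full Dirichlet-to-Neumann map determines a smooth scalar $a$ for small gradients. He reaches all gradients if moreover the ellipticity is bounded below and $|\partial_\mu a|\leq\varepsilon_0/|\eta|$ with $\varepsilon_0$ small.

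Measurements at a single point were used for semilinear equations by Salo and Tzou \cite{ST}. Our starting point is the paper \cite{Ki} of Kian, whose approach is carried over to a Lam\'e system in \cite{JK}. He recovers the derivatives $D_\eta^ka(\lambda,0)$ from affine excitations and $n$ points whose normals are close to an orthonormal basis. He assumes that
\begin{equation}\label{struct}
a(\mu,\eta)=\sum_{k=1}^p\gamma_k(\mu,\eta)\Pi_k(\mu),\qquad \gamma_1<\dots<\gamma_p,
\end{equation}
where the spectral projections $\Pi_k$ do not depend on $\eta$. One point suffices when $a$ is scalar, and the whole of $a$ is obtained when it is analytic in $\eta$. The case of a general matrix is left open there.

Our purpose is to remove the three restrictions of \cite{Ki}: the structure \eqref{struct}, the use of several points for matrices, and analyticity. The last is the principal difficulty.

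\section{Main results}

In all statements $a^1,a^2$ are two coefficients as above, both satisfying \eqref{ell}. We write $A^j$, $\cD_j$, $\cN_j$, $u_f^j$ for the associated objects, and $\cD=\cD_1\cap\cD_2$. The space of polynomials of degree at most $k$ is $\mathcal P_k$, and $\mathcal L$ is the space of linear functions $\xi\cdot x$. Given a space $E$ of boundary data and a point $x\in\partial\Omega$, we say that the measurements \emph{agree along $E$ at $x$} if, for all $\lambda\in I$ and $h\in E$,
\[
\cN_1(\lambda+\tau h)(x)=\cN_2(\lambda+\tau h)(x)\quad\text{for all sufficiently small }|\tau| .
\]
We begin with Taylor coefficients. Case (i) below uses the data of \cite{Ki}.

\begin{theorem}\label{t1}
Let $\ell\geq1$ and $a^1,a^2\in C^{2+\ell}$. Assume that the measurements agree either
\begin{itemize}
\item[(i)] along $\mathcal L$ at $n$ points $x_1,\dots,x_n$ whose normals are linearly independent, or
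\item[(ii)] along $\mathcal P_2$ at one arbitrary point $x_0\in\partial\Omega$.
\end{itemize}
Then $D_\eta^NA^1(\lambda,0)=D_\eta^NA^2(\lambda,0)$ for all $\lambda\in I$ and $N\leq\ell$.
\end{theorem}

Our main result recovers the whole flux law from one point. For $x_0\in\partial\Omega$ and $\epsilon>0$, let
\[
\mathcal F=\{f\in C_c^\infty(B(x_0,\epsilon)):\ \norm{f}_{L^\infty}<\epsilon\}.
\]

\begin{theorem}\label{t2}
Let $a^1,a^2\in C^\infty$, and let $x_0\in\partial\Omega$ and $\epsilon>0$ be arbitrary. Assume that the measurements agree along $\mathcal L$ at $x_0$ and that
\begin{equation}\label{local}
\cN_1(\lambda+f)(x_0)=\cN_2(\lambda+f)(x_0)\quad\text{whenever }\lambda\in I,\ f\in\mathcal F,\ \lambda+f\in\cD .
\end{equation}
Then $A^1=A^2$ on $I\times G$.
\end{theorem}

The excitations can instead be kept in a finite dimensional space, if the point is replaced by a convergent sequence.

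\begin{theorem}\label{t3}
Let $x_0\in\partial\Omega$. There are a function $g\in C^{2+\alpha/3}(\partial\Omega)$ and a sequence $(x_k)_{k\geq1}$ in $\partial\Omega$ converging to $x_0$, both independent of the coefficients, such that the following holds for all $a^1,a^2\in C^\infty$. Consider the condition
\begin{equation}\label{seq}
\cN_1(f)(x_k)=\cN_2(f)(x_k),\qquad k\geq1 .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{seq} holds for all $f$ in a neighborhood of $I$ in $\mathcal P_1+\R g$, then $A^1=A^2$ in a neighborhood of $I\times\{0\}$.
\item[(ii)] Let $I=\R$, $G=\R^n$ and $E=\mathcal P_1+\R g+\R|x|^2$. If $E\subset\cD$ and \eqref{seq} holds for all $f\in E$, then $A^1=A^2$ on $\R\times\R^n$.
\end{itemize}
\end{theorem}

In the class of \cite{Ki}, and in particular for scalar coefficients, we obtain $a$ itself.

\begin{cor}\label{c1}
Suppose that $a^1$ and $a^2$ are each of the form \eqref{struct}. Under the hypotheses of Theorem \ref{t1}, $D_\eta^ka^1(\lambda,0)=D_\eta^ka^2(\lambda,0)$ for $\lambda\in I$ and $k\leq\ell-1$. The conclusions of Theorems \ref{t2} and \ref{t3} hold with $a^j$ in place of $A^j$.
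\end{cor}

Finally we quantify Theorem \ref{t1}(i).

\begin{theorem}\label{t4}
Let $I$ be bounded, let $a^1,a^2\in C^{2+\ell}$, and let $\nu(x_1),\dots,\nu(x_n)$ be linearly independent. Assume that $a^j(\mu,0)\geq K^{-1}\mathrm{Id}$ and $|\partial_\mu^iD_\eta^ka^j(\mu,0)|\leq K$ for $\mu\in I$ and $i+k\leq\ell+2$. Set
\[
\delta_k=\max_{1\leq l\leq n}\ \sup_{\lambda\in I,\ |\omega|=1}\Big|\partial_\tau^k(\cN_1-\cN_2)(\lambda+\tau x\cdot\omega)(x_l)\big|_{\tau=0}\Big| .
\]
Then, with $C$ depending only on $K,\ell,I,\Omega$ and the points,
\[
\sup_{\lambda\in I}\big|D_\eta^N(A^1-A^2)(\lambda,0)\big|\leq C\sum_{k=1}^N\delta_k^{\frac{\ell+3-N}{\ell+3-k}},\qquad N=1,\dots,\ell .
\]
\end{theorem}

Theorem \ref{t1}(i) and Corollary \ref{c1} contain \cite[Theorem 2.1]{Ki}. Indeed, the condition imposed there is $|\nu(x_l)-e_l'|<n^{-1/2}$ for an orthonormal basis $(e_l')$, and it implies linear independence. Both the hypothesis and the conclusion of Theorem \ref{t1}(i) are sharp. If a vector $e\neq0$ is orthogonal to the normals at all the points used, then affine data do not distinguish $\mathrm{Id}$ from $\mathrm{Id}+e\otimes e$. Moreover, $\mathrm{Id}$ and $(1+|\eta|^2)\mathrm{Id}-\eta\otimes\eta$ have the same flux law, so no measurement distinguishes them. This settles the question of \cite{Ki} on general matrices: the Taylor series of $a$ is not determined, but that of $a(\mu,\eta)\eta$ is.

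Theorem \ref{t2} recovers everything on which $\cN_a$ depends. To our knowledge it is the first such result for matrices $a(u,\nabla u)$ without analyticity. It is also new for scalar coefficients. Compared with \cite{Sh}, it needs no growth condition, no uniform ellipticity and no decay or smallness of $\partial_\mu a$, and it uses one point instead of the whole boundary. Solvability for large data is not assumed, since the necessary solutions are constructed in the proof. Their boundary values are uniformly close to a constant, although their gradients are not small. Theorem \ref{t3} extends the conclusions of \cite[Theorems 1 and 3]{Sh} to anisotropic laws, with one or two more dimensions of data than in \cite{Ki}.

We stress that Theorem \ref{t2} uses an infinite dimensional set of excitations and Theorem \ref{t3} infinitely many points. We do not know whether a smooth law is determined, beyond its Taylor series, when both the dimension and the number of points are finite.

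The exponents in Theorem \ref{t4} tend to $1$ as $\ell\to\infty$. The corresponding exponents in \cite[Theorem 2.2]{Ki}, obtained for $a=\gamma(\mu,\eta)b(\mu)$, are $3^{k-N}$.

Let us describe the proof of Theorem \ref{t2} and what it borrows. The expansion in $\tau$ comes from \cite{Ki}. From \cite{Sh} we take the plan of linearizing at a solution with a prescribed boundary gradient and then applying boundary determination, in the spirit of \cite{KV,SyU}. For anisotropic laws this yields neither the matrix $D_\eta A$ nor the gradient at which it is evaluated. We therefore take the tangential gradient and the normal flux, which are measured, as independent variables. This is a transform of partial hodograph--Legendre type (compare \cite{KN}). In these variables the data determine a Riemannian metric up to a conformal factor. The classical Saint-Venant compatibility relations give an elliptic equation for this factor, and strong unique continuation takes over the role of analyticity. To reach large gradients, we superpose small bumps at widely separated scales.

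Section 3 treats the forward problem and its asymptotics. Section 4 contains the proofs of Theorems \ref{t1}--\ref{t3} and Corollary \ref{c1}, and Section 5 the proof of Theorem \ref{t4}.

\section{Preliminary properties}

\subsection{The forward problem}
We shall meet operators $Lw=\dv(M\nabla w+cw)$, where the matrix $M$, not necessarily symmetric, and the vector $c$ are measurable and satisfy
\begin{equation}\label{K}
|M|,\ |c|\leq K,\qquad M\zeta\cdot\zeta\geq K^{-1}|\zeta|^2 .
\end{equation}
The next lemma uses the logarithmic estimate of Trudinger \cite{Tr}. We include the proof because the uniformity of the constant matters.

\begin{lem}\label{energy}
If $w\in H^1(\Omega)$, $w^+\in H_0^1(\Omega)$ and $Lw+\dv F=0$, then $\norm{w^+}_{H^1}\leq C\norm F_{L^2}$, where $C$ depends only on $K$ and $\Omega$.
\end{lem}

\begin{proof}
Let $v=w^+$ and $\delta>0$. Testing the equation with $v$ and with $v/(\delta+v)$ gives
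\begin{align*}
\norm{\nabla v}_{L^2}&\leq K\big(K\norm v_{L^2}+\norm F_{L^2}\big),\\
\norm{\nabla\log(1+v/\delta)}_{L^2}&\leq K\big(K|\Omega|^{1/2}+\delta^{-1}\norm F_{L^2}\big).
\end{align*}
If the lemma fails, there are operators satisfying \eqref{K} and corresponding $v_k,F_k$ with $\norm{v_k}_{L^2}=1$ and $F_k\to0$ in $L^2$. By the first bound, a subsequence converges in $L^2$ to some $v\geq0$, $v\neq0$. By the second bound and Poincar\'e's inequality, $\norm{\log(1+v/\delta)}_{L^2}$ is bounded independently of $\delta$. Letting $\delta\to0$ gives $v=0$, a contradiction.
\end{proof}

\begin{prop}\label{forward}
Let $a\in C^{2+\ell}$ and $0<\beta\leq\alpha$. Admissible solutions that are ordered on $\partial\Omega$ are ordered in $\Omega$. In particular $u_f$ is unique. The set $\cD_a\cap C^{2+\beta}(\partial\Omega)$ is open and contains $I$, and $f\mapsto u_f\in C^{2+\beta}(\Ob)$ is of class $C^\ell$ on it. Moreover,
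\begin{equation}\label{lin}
\cN_a'(f)h=(M\nabla v+cv)\cdot\nu,\qquad M=D_\eta A(Ju_f),\quad c=\partial_\mu A(Ju_f),
\end{equation}
where $Lv=0$ and $v|_{\partial\Omega}=h$.
\end{prop}

\begin{proof}
The difference $w$ of two admissible solutions solves $Lw=0$, where $M$ and $c$ are averages of $D_\eta A$ and $\partial_\mu A$ over segments in the convex set $I\times G$. Lemma \ref{energy} gives the comparison principle.

Now let $f\in\cD_a\cap C^{2+\beta}(\partial\Omega)$ and take $M,c$ as in \eqref{lin}. The equation $\tr(MD^2u_f)=-c\cdot\nabla u_f$ has $C^1$ coefficients and right side, so $u_f\in C^{2+\beta}(\Ob)$ by \cite[Theorem 6.14]{GT}. Since $A\in C^{2+\ell}$, the map $u\mapsto A(Ju)$ is $C^\ell$ from $C^{2+\beta}(\Ob)$ to $C^{1+\beta}(\Ob)$. The derivative of $u\mapsto(\dv A(Ju),u|_{\partial\Omega})$ at $u_f$ is $v\mapsto(Lv,v|_{\partial\Omega})$. It is injective by Lemma \ref{energy}. By the Fredholm alternative \cite[Theorem 6.15]{GT}, it is an isomorphism onto $C^\beta(\Ob)\times C^{2+\beta}(\partial\Omega)$. The inverse function theorem completes the proof.
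\end{proof}

\subsection{Expansion at constant data}
For $k\geq1$, let $A_{0,k}(\lambda)$ be the homogeneous part of degree $k$ of the Taylor expansion of $A(\lambda,\cdot)$ at $0$, and let $A_{i,k}=\partial_\lambda^iA_{0,k}/i!$. We usually omit $\lambda$, and we identify $A_{0,1}$ with the matrix $a_0=a(\lambda,0)$. Put
\[
\mathbf A_N=(A_{i,k})_{1\leq k<N,\ i+k\leq N},\qquad d_N(\lambda,h)=\frac1{N!}\,\partial_\tau^N\cN_a(\lambda+\tau h)\big|_{\tau=0}.
\]
For a vector field $F\in C^{1+\alpha}(\Ob)$, set $\mathcal TF=(a_0\nabla w+F)\cdot\nu$, where $\dv(a_0\nabla w+F)=0$ and $w|_{\partial\Omega}=0$. The following extends \cite[Lemmas 3.1 and 3.2]{Ki} to data that need not be affine.

\begin{lem}\label{taylor}
Let $a\in C^{2+\ell}$ and $h\in C^{2+\alpha}(\partial\Omega)$, and let $U$ solve $\dv(a_0\nabla U)=0$, $U|_{\partial\Omega}=h$. For $1\leq N\leq\ell$,
\begin{equation}\label{dN}
d_N(\lambda,h)=\mathcal T[A_{0,N}(\nabla U)]+\mathcal R_N(\mathbf A_N,h).
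\end{equation}
Here $\mathcal R_1=0$, and $\mathcal R_N$ is a function depending only on $N$ and $\Omega$, smooth on the set where $A_{0,1}$ is positive definite. If $h$ is affine with gradient $\xi$, then
\begin{equation}\label{affine}
d_N(\lambda,h)=A_{0,N}(\xi)\cdot\nu+\mathcal R_N(\mathbf A_N,h).
\end{equation}
\end{lem}

\begin{proof}
Write $u_{\lambda+\tau h}=\lambda+\sum_{N=1}^\ell\tau^Nu_N+o(\tau^\ell)$ in $C^{2+\alpha}(\Ob)$. Since $A(\mu,0)=0$ for all $\mu$, the coefficient of $\tau$ in $A(Ju_{\lambda+\tau h})$ is $a_0\nabla u_1$. For $N\geq2$, the coefficient of $\tau^N$ is
\[
a_0\nabla u_N+A_{0,N}(\nabla u_1)+Q_N,
\]
where $Q_N$ is a universal polynomial in $\mathbf A_N,Ju_1,\dots,Ju_{N-1}$. All these coefficients are divergence free. On $\partial\Omega$ we have $u_1=h$ and $u_N=0$ for $N\geq2$. Hence $u_1=U$, and \eqref{dN} holds with $\mathcal R_N=\mathcal TQ_N$.

The solution operator of the Dirichlet problem depends smoothly on $a_0$. By induction, $u_m$ is thus a smooth function of $h$ and $(A_{i,k})_{i+k\leq m}$. For $m<N$ these entries belong to $\mathbf A_N$, which proves the claim on $\mathcal R_N$. Finally, $U=h$ if $h$ is affine, and $\mathcal TF=F\cdot\nu$ if $F$ is constant.
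\end{proof}

\subsection{Data concentrated at a point}\label{conc}
After a rigid motion, which preserves our class of equations, we assume that $x_0=0$ and $\nu(0)=-e_n$. A translation adds constants to the elements of $\mathcal L$. This is harmless, because they will be used only through \eqref{affine}. We write $x=(x',x_n)$ and parametrize $\partial\Omega$ near $0$ as a graph $X(x')=(x',X_n(x'))$.

Let $B$ be the open unit ball of $\R^n$. For $0<r\leq1$ and $\varphi\in C_c^\infty(B)$, put $\Omega_r=r^{-1}\Omega$ and
\[
\varphi_r(x)=r\varphi(x/r),\qquad \norm F_r=\norm{F(r\,\cdot)}_{C^{1+\alpha}(\overline{\Omega_r})}+\norm{F(r\,\cdot)}_{L^2(\Omega_r)} .
\]
The last term equals $r^{-n/2}\norm F_{L^2(\Omega)}$.

Let $M$ be a constant matrix such that $S=\sym M:=(M+M^T)/2$ is positive definite. Denote by $S'$ the upper left block of $S$ of size $n-1$. For $i<n$ and $\xi'\in\R^{n-1}$ set
\[
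s_i=S_{in},\qquad \varpi_i=\tfrac12(M_{in}-M_{ni}),\qquad q(\xi')=S_{nn}\,S'\xi'\cdot\xi'-(s\cdot\xi')^2 .
\]
The form $q$ is positive definite. Completing the square gives
\begin{equation}\label{square}
M_{nn}\,M\zeta\cdot\zeta=q(\zeta')+\big((M\zeta)_n+\varpi\cdot\zeta'\big)^2,\qquad\zeta\in\R^n .
\end{equation}
Let $\hat\varphi$ be the Fourier transform of $\varphi(\cdot,0)$, and define
\[
W_\varphi(y)=(2\pi)^{1-n}\int e^{\mathrm i\xi'\cdot y'-\theta(\xi')y_n}\hat\varphi(\xi')\,d\xi',\qquad \theta(\xi')=\frac{\sqrt{q(\xi')}+\mathrm i\,s\cdot\xi'}{S_{nn}} .
\]
This function solves
\begin{equation}\label{half}
\dv(M\nabla W)=0\ \text{ in }\{y_n>0\},\qquad W=\varphi\ \text{ on }\{y_n=0\},\qquad\nabla W\in L^2 .
\end{equation}
It is the only solution. Indeed, after a linear change of variables and an odd reflection, the difference of two solutions is an entire harmonic function with gradient in $L^2$. The outward flux $-(M\nabla W_\varphi)_n$ on $\{y_n=0\}$ equals $\sigma_M(D)\varphi$, by which we mean the Fourier multiplier
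\begin{equation}\label{symbol}
\sigma_M(\xi')=\sqrt{q(\xi')}+\mathrm i\,\varpi\cdot\xi'
\end{equation}
applied to $\varphi(\cdot,0)$.

We fix once and for all $\chi\in C_c^\infty(B\setminus\{0\})$ with $\chi\geq0$ and $\chi(\cdot,0)\not\equiv0$. The bounded solution $W_\chi$ is positive in the half-space, so Hopf's lemma gives
\begin{equation}\label{hopf}
\sigma_M(D)\chi(0)<0 .
\end{equation}

\begin{lem}\label{scaled}
Let $M,c\in C^{1+\alpha}(\Ob)$ satisfy \eqref{K}. There are $C$, depending only on $K$ and $\Omega$, and $r_0>0$, depending also on $M$ and $c$, with the following property. If $r\leq r_0$, $F\in C^{1+\alpha}(\Ob)$ and $\varphi\in C_c^\infty(B)$, then the solution of $Lw+\dv F=0$, $w|_{\partial\Omega}=\varphi_r$, satisfies
\begin{equation}\label{est}
\norm{Jw}_r\leq C\big(\norm F_r+\norm\varphi_{C^3}\big).
\end{equation}
If $v_r$ denotes the solution with $F=0$, then for every $y'\in\R^{n-1}$
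\begin{equation}\label{limit}
\lim_{r\to0}\big[(M\nabla v_r+cv_r)\cdot\nu\big](X(ry'))=\sigma_{M(0)}(D)\varphi(y') .
\end{equation}
\end{lem}

\begin{proof}
Let $R=\norm F_r+\norm\varphi_{C^3}$. Lemma \ref{energy}, applied to $\pm(w-\varphi_r)$, gives $r^{-n/2}\norm w_{H^1(\Omega)}\leq CR$. This is the $L^2$ part of \eqref{est}.

The function $W(y)=w(ry)/r$ solves
\[
\dv\big(M(r\,\cdot)\nabla W+(cw+F)(r\,\cdot)\big)=0\ \text{ in }\Omega_r,\qquad W=\varphi\ \text{ on }\partial\Omega_r .
\]
For small $r$, the $C^{1+\alpha}$ norms of $M(r\,\cdot)$ and $c(r\,\cdot)$ are bounded in terms of $K$ alone. The domains $\Omega_r$ are uniformly $C^{2+\alpha}$. We apply the interior and boundary Schauder estimates \cite[Corollaries 6.3 and 6.7]{GT} to $W-W(y_0)$, in balls of fixed radius centered at points $y_0$. At boundary points $|W(y_0)|\leq R$. We obtain
\[
\norm{\nabla W}_{C^{1+\alpha}}\leq C\big(\norm{\nabla W}_{L^\infty}+\norm{w(r\,\cdot)}_{C^{1+\alpha}}+R\big).
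\]
Since the gradient of $w(r\,\cdot)$ is $r\nabla W$, we also have
\[
\norm{w(r\,\cdot)}_{C^{1+\alpha}}\leq\norm w_{L^\infty}+Cr\norm{\nabla W}_{C^{1+\alpha}} .
\]
Hence $\norm{Jw}_r\leq C(\norm{Jw}_{L^\infty}+R)$ for small $r$. The inequality $\norm Z_{L^\infty}\leq\delta\norm Z_{C^1}+C_\delta\norm Z_{L^2}$ holds on $\Omega_r$ uniformly in $r$. Applying it to $Z=(Jw)(r\,\cdot)$ proves \eqref{est}.

Now let $W_r=v_r(r\,\cdot)/r$. Then $W_r(0)=\varphi(0)$, and $\nabla W_r$ is bounded in $C^{1+\alpha}$ and in $L^2$. Compose $W_r$ with the map $y\mapsto(y',y_n+X_n(ry')/r)$, which tends to the identity in $C^{2+\alpha}_{\rm loc}$. The resulting family is precompact in $C^2_{\rm loc}(\{y_n\geq0\})$. Since $v_r(r\,\cdot)=rW_r$ tends to $0$ locally, every limit solves \eqref{half} with the matrix $M(0)$. So the family converges to $W_\varphi$, and \eqref{limit} follows.
\end{proof}

In the nonlinear version below, the essential point is that the permitted size of $\varphi$ does not depend on the second derivatives of the background solution.

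\begin{lem}\label{bump}
Let $a\in C^\infty$ and let $\mathcal K\subset I\times G$ be compact. There are $C,\delta_0>0$, depending only on $a,\mathcal K,\Omega$, with the following property. Let $f\in\cD_a\cap C^{2+\alpha}(\partial\Omega)$ satisfy $Ju_f(\Ob)\subset\mathcal K$, and let $\varphi\in C_c^\infty(B)$ satisfy $\delta:=\norm\varphi_{C^3}\leq\delta_0$. Then $f+\varphi_r\in\cD_a$ for all small $r$, and $w_r=u_{f+\varphi_r}-u_f$ satisfies
\begin{equation}\label{quad}
\norm{Jw_r}_{L^\infty}\leq C\delta,\qquad\norm{Jw_r-Jv_r}_{L^\infty}\leq C\delta^2 .
\end{equation}
Here $v_r$ is as in Lemma \ref{scaled}, with $M,c$ given by \eqref{lin}. Moreover, for each $\rho>0$, $Jw_r\to0$ uniformly on $\Ob\cap\{|x|\geq\rho\}$ as $r\to0$.
\end{lem}

\begin{proof}
Write $u=u_f$. Condition \eqref{K} holds with $K=K(a,\mathcal K)$. We must solve $Lw+\dv Q(w)=0$, $w|_{\partial\Omega}=\varphi_r$, where
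\[
Q(w)=\int_0^1(1-t)\,D^2A(Ju+tJw)(Jw,Jw)\,dt .
\]
For small $r$, the $C^{1+\alpha}$ norm of $(Ju)(r\,\cdot)$ is bounded in terms of $\mathcal K$ alone. Suppose that $\norm{Jw}_r$ and $\norm{J\tilde w}_r$ are below a small constant depending on $\mathcal K$. Then the arguments of $D^2A$ stay in a fixed compact subset of $I\times G$. The product estimate $\norm{FZ}_r\leq C\norm{F(r\,\cdot)}_{C^{1+\alpha}}\norm Z_r$ therefore gives
\[
\norm{Q(w)-Q(\tilde w)}_r\leq C\big(\norm{Jw}_r+\norm{J\tilde w}_r\big)\norm{Jw-J\tilde w}_r
\]
with $C=C(a,\mathcal K,\Omega)$. Let $C_0$ be the constant in \eqref{est}. Consider the map sending $w$ to the solution $w^*$ of $Lw^*+\dv Q(w)=0$, $w^*|_{\partial\Omega}=\varphi_r$. If $\delta_0$ is small, it is a contraction of the ball $\{\norm{Jw}_r\leq2C_0\delta\}$. Its fixed point $w_r$ gives an admissible solution $u+w_r$. Estimate \eqref{est}, applied to $w_r-v_r$, yields \eqref{quad}.

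For the last assertion, note that $r^{-n/2}w_r$ is bounded in $H^1(\Omega)$. Also $\norm{r^{-n/2}Q(w_r)}_{L^1(\Omega)}\leq Cr^{n/2}$, and $r^{-n/2}\varphi_r$ tends weakly to $0$ in $H^1(\Omega)$. So every weak limit $w$ of $r^{-n/2}w_r$ lies in $H_0^1(\Omega)$ and solves $Lw=0$. It vanishes by Lemma \ref{energy}, and hence $r^{-n/2}w_r\to0$ in $L^2(\Omega)$.

As a difference of admissible solutions, $w_r$ solves a homogeneous linear equation satisfying \eqref{K} uniformly in $r$. It vanishes on $\partial\Omega\cap\{|x|\geq r\}$. Caccioppoli's inequality then shows that $r^{-n/2}Jw_r\to0$ in $L^2(\Omega\cap\{|x|>\rho/2\})$. Equivalently, $(Jw_r)(r\,\cdot)\to0$ in $L^2(\Omega_r\cap\{|y|>\rho/(2r)\})$. These functions are bounded in $C^1$, so they tend to $0$ uniformly on $\{|y|\geq\rho/r\}$.
\end{proof}

\section{Proof of the uniqueness results}

We use two classical identities. If $V$ is a smooth vector field and $e=\sym DV$, then
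\begin{gather}
\partial_i\partial_kV_l=\partial_ie_{kl}+\partial_ke_{il}-\partial_le_{ik},\label{killing}\\
\partial_k\partial_le_{ij}+\partial_i\partial_je_{kl}-\partial_i\partial_ke_{jl}-\partial_j\partial_le_{ik}=0 .\label{SV}
\end{gather}
The second is the Saint-Venant relation. By the first, a field with $\sym DV=0$ on a connected open set is affine.

\subsection{Proof of Theorem \ref{t1}}
We show by induction on $N\leq\ell$ that $A^1_{0,N}=A^2_{0,N}$ on $I$. If this is known for lower degrees, differentiation in $\lambda$ gives $\mathbf A_N^1=\mathbf A_N^2$. The two remainders in Lemma \ref{taylor} then coincide. Fix $\lambda\in I$ and put $P=A^1_{0,N}-A^2_{0,N}$.

In case (i), \eqref{affine} gives $P(\xi)\cdot\nu(x_l)=0$ for all $\xi$ and $l$. Hence $P=0$.

In case (ii) we use the coordinates of Section \ref{conc}. Then \eqref{affine} gives $P_n=0$. Let $T^j$ solve $-\dv(a_0^j\nabla T^j)=1$ in $\Omega$ with $T^j|_{\partial\Omega}=0$. By Hopf's lemma,
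\[
\kappa^j:=-a_0^j\nabla T^j(0)\cdot\nu(0)>0 .
\]

Let $N=1$, and take $h=\frac12Hx\cdot x$ with $H$ symmetric. Then $U^j=h+\tr(a_0^jH)T^j$, so
\[
d_1^j(\lambda,h)(0)=-\kappa^j\tr(a_0^jH).
\]
Since $H$ is arbitrary, $\kappa^1a_0^1=\kappa^2a_0^2$. As $P_n=0$, the $(n,n)$ entries of $a_0^1$ and $a_0^2$ agree. Thus $\kappa^1=\kappa^2$ and $a_0^1=a_0^2$. From now on we drop the index on $a_0$, $T$, $\kappa$ and $\mathcal T$.

Let $N\geq2$, and take $h=\xi\cdot x+\frac t2Hx\cdot x$ with $H$ symmetric and $\tr(a_0H)=0$. Then $U=h$, and \eqref{dN} gives $\mathcal T[P(\xi+tHx)](0)=0$. Differentiating at $t=0$, we get $\mathcal TF(0)=0$ for $F(x)=DP(\xi)Hx$. This field vanishes at $0$ and has constant divergence $\tr(DP(\xi)H)$. So the function $w$ in the definition of $\mathcal TF$ is $\tr(DP(\xi)H)\,T$, and
\[
0=\mathcal TF(0)=-\kappa\tr(DP(\xi)H).
\]
It follows that $\sym DP(\xi)$ is a multiple of $a_0$. Its $(n,n)$ entry is $\partial_nP_n=0$, so $\sym DP=0$. Thus $P$ is affine and homogeneous of degree $N\geq2$, and $P=0$.\qed

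\subsection{Unique continuation in the gradient variable}
Until the end of Section \ref{s3} the coefficients are smooth, and we use the coordinates of Section \ref{conc}. For $\lambda\in I$, define on $G$
\[
\Phi^j_\lambda(\eta)=\big(\eta',A_n^j(\lambda,\eta)\big).
\]
By \eqref{ell}, $\partial_{\eta_n}A_n^j>0$. Since $G$ is convex, $\Phi_\lambda^j$ is a diffeomorphism onto an open set, and it fixes $0$. If $f\in\cD_j$ and $f(0)=\lambda$, then
\begin{equation}\label{z}
\Phi_\lambda^j(\nabla u_f^j(0))=\big(\nabla'f(0),-\cN_j(f)(0)\big),
\end{equation}
where $\nabla'$ is the tangential gradient. So this point is read directly from the measurement.

Let $Z_\lambda$ be the connected component of $\Phi_\lambda^1(G)\cap\Phi_\lambda^2(G)$ containing $0$. For $z\in Z_\lambda$, put $M^j(z)=D_\eta A^j(\lambda,(\Phi_\lambda^j)^{-1}(z))$ and consider the condition
\begin{equation}\label{S}
\sigma_{M^1(z)}=\sigma_{M^2(z)} .
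\end{equation}

\begin{prop}\label{rigid}
Assume that the measurements agree along $\mathcal L$ at $x_0$. Assume also that, for each $\lambda\in I$, \eqref{S} holds on a dense subset of a connected open set $U_\lambda$ with $0\in U_\lambda\subset Z_\lambda$. Then $A^1(\lambda,\cdot)=A^2(\lambda,\cdot)$ on $(\Phi_\lambda^1)^{-1}(U_\lambda)$. If $U_\lambda=Z_\lambda$, this set is $G$.
\end{prop}

\begin{proof}
We omit $\lambda$ from the notation. By continuity, \eqref{S} holds on all of $U$.

\emph{Step 1: two conformal metrics.} Define vector fields $V^j$ and symmetric matrices $b^j$ on $U$ by
\[
V^j(\Phi^j(\eta))=\big(A^j_1(\eta),\dots,A^j_{n-1}(\eta),\eta_n\big),\qquad b^j=\sym DV^j .
\]
Let $z=\Phi^j(\eta)$, $M=M^j(z)$ and $\zeta\in\R^n$. Put $p=D\Phi^j(\eta)\zeta=(\zeta',(M\zeta)_n)$. The chain rule gives $DV^j(z)p=((M\zeta)',\zeta_n)$, so $b^j(z)p\cdot p=M\zeta\cdot\zeta$. In other words,
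\begin{equation}\label{pull}
\sym D_\eta A^j(\eta)=D\Phi^j(\eta)^T\,b^j(\Phi^j(\eta))\,D\Phi^j(\eta).
\end{equation}
In particular $b^j$ is positive definite. By \eqref{square},
\[
M_{nn}\,b^j(z)p\cdot p=q(p')+(p_n+\varpi\cdot p')^2 .
\]
By \eqref{symbol}, the symbol $\sigma_M$ determines $q$ and $\varpi$, and hence the right side. So $b^1$ and $b^2$ are proportional at each point. There is therefore $\psi\in C^\infty(U)$ such that
\begin{equation}\label{conf}
\sym D(V^1-V^2)=b^1-b^2=\psi\,b^2\quad\text{in }U .
\end{equation}

\emph{Step 2: vanishing to infinite order.} We show by induction on $N\geq1$ that $A^1_{0,N}=A^2_{0,N}$ on $I$. Assume this for lower degrees, fix $\lambda$, and let $P=A^1_{0,N}-A^2_{0,N}$. As in the proof of Theorem \ref{t1}, formula \eqref{affine} gives $P_n=0$. So $\Phi^1$ and $\Phi^2$ have the same Taylor polynomial of order $N$ at $0$, and so do their inverses. Since $V_n^j$ is the last component of $(\Phi^j)^{-1}$, the $(n,n)$ entry of \eqref{conf} gives
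\[
\psi\,b^2_{nn}=\partial_n(V_n^1-V_n^2)=O(|z|^N).
\]
Hence $b^1-b^2=O(|z|^N)$, and \eqref{pull} yields $\sym D_\eta(A^1-A^2)=O(|\eta|^N)$. The terms of degree $N-1$ give $\sym DP=0$. If $N\geq2$, then $P=0$ by \eqref{killing}. If $N=1$, then $P=a_0^1-a_0^2$ is symmetric, and again $P=0$.

Consequently $V^1-V^2$ and $\psi$ vanish to infinite order at $0$.

\emph{Step 3: an elliptic equation for $\psi$.} Let $(m^{ik})$ be the inverse of the matrix $b^2$. Insert $e=\psi b^2$ in \eqref{SV}, multiply by $m^{ij}m^{kl}$ and sum over all indices. In the second order part, the four terms contribute $n$, $n$, $-1$ and $-1$ times $\sum m^{ik}\partial_i\partial_k\psi$. Therefore
\[
(2n-2)\sum_{i,k}m^{ik}\partial_i\partial_k\psi+c_1\cdot\nabla\psi+c_0\psi=0\quad\text{in }U,
\]
with smooth $c_0,c_1$. By Aronszajn's theorem \cite{Ar}, a solution of a second order elliptic equation with smooth real coefficients on a connected open set is zero if it vanishes to infinite order at one point. Since $n\geq2$, we get $\psi=0$. By \eqref{conf} and \eqref{killing}, $V^1-V^2$ is affine. By Step 2 it is zero.

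\emph{Step 4: conclusion.} For $z\in U$, the point $\eta=(\Phi^j)^{-1}(z)=(z',V_n^j(z))$ and the value $A^j(\eta)=(V_1^j(z),\dots,V_{n-1}^j(z),z_n)$ do not depend on $j$. This is the first assertion.

Suppose that $U=Z$, and let $G_0=(\Phi^1)^{-1}(Z)$, a nonempty open subset of $G$. If $\eta\in G\cap\overline{G_0}$, then $\Phi^1(\eta)=\Phi^2(\eta)$ by continuity. This point lies in $\overline Z\cap\Phi^1(G)\cap\Phi^2(G)=Z$. So $G_0$ is also closed in $G$, and $G_0=G$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Fix $\lambda\in I$. Let $\mathcal F_\lambda$ be the set of $f\in\mathcal F$ such that $f(0)=0$ and $\lambda+f\in\cD$. For such $f$, \eqref{local} and \eqref{z} show that
\[
z(f):=\Phi_\lambda^j\big(\nabla u^j_{\lambda+f}(0)\big)
\]
does not depend on $j$.

\begin{lem}\label{reach}
If \eqref{local} holds, every point of $Z_\lambda$ is a limit of points $z(f)$ with $f\in\mathcal F_\lambda$.
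\end{lem}

\begin{proof}
Join $0$ to a given point of $Z_\lambda$ by a path $\gamma:[0,1]\to Z_\lambda$ with Lipschitz constant $\Lambda$. Let $Y\subset Z_\lambda$ be a compact neighborhood of the path, and set
\[
\Sigma=\{\lambda\}\times\big((\Phi_\lambda^1)^{-1}(Y)\cup(\Phi_\lambda^2)^{-1}(Y)\big).
\]
Choose $d>0$ such that the open $d$-neighborhood $O$ of $\Sigma$ has compact closure in $I\times G$. Call $f\in\mathcal F_\lambda$ \emph{good} if $Ju^j_{\lambda+f}(\Ob)\subset O$ for $j=1,2$. The function $f=0$ is good, and $z(0)=0$.

\emph{Claim.} There are $C,\delta_1>0$ such that, whenever $f$ is good, $z(f)\in Y$ and $p\in\R^n$ satisfies $|p|\leq\delta_1$, some good $\tilde f$ satisfies
\begin{equation}\label{step}
|z(\tilde f)-z(f)-p|\leq C|p|^2 .
\end{equation}

We may assume that $p\neq0$. Let $M=M^1(z(f))$, and fix $\chi_0\in C_c^\infty(B)$ equal to $1$ near $0$. By \eqref{hopf}, there is $t\in\R$ such that $\varphi(y)=\chi_0(y)\,p'\cdot y'+t\chi(y)$ satisfies
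\[
\varphi(0)=0,\qquad\nabla'\varphi(0)=p',\qquad-\sigma_M(D)\varphi(0)=p_n .
\]
The matrix $M$ lies in the compact set $M^1(Y)$, on which the left side of \eqref{hopf} is continuous. Hence $\norm\varphi_{C^3}\leq C|p|$, with $C$ independent of $f$.

For small $\delta_1$, Lemma \ref{bump} applies to both equations with $\mathcal K=\overline O$. It shows that $\tilde f=f+\varphi_r$ belongs to $\mathcal F_\lambda$ for small $r$. By \eqref{quad} and Taylor's formula for $\Phi^1_\lambda$,
\[
\big|z(\tilde f)-z(f)-\big(\nabla'\varphi(0),(M\nabla v_r(0))_n\big)\big|\leq C|p|^2 .
\]
Since $v_r(0)=0$, \eqref{limit} gives $(M\nabla v_r(0))_n\to p_n$. So \eqref{step} holds for small $r$, with a constant independent of $f$.

It remains to see that $\tilde f$ is good. We have $Ju^j_{\lambda+f}(0)\in\Sigma$. Choose $\rho>0$ such that $Ju^j_{\lambda+f}$ is within $d/2$ of $\Sigma$ for $|x|<\rho$. By \eqref{quad}, $|Jw_r^j|\leq C\delta_1<d/2$ if $\delta_1$ is small, independently of $f$. This settles the region $|x|<\rho$. On $|x|\geq\rho$ we use that $Jw_r^j\to0$ uniformly, while $Ju^j_{\lambda+f}(\Ob)$ is a compact subset of $O$. The claim is proved.

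Let $m$ be a large integer. We construct good functions $f_0=0,f_1,\dots,f_m$ with $|z(f_k)-\gamma(k/m)|\leq1/m$. Given $f_k$, put $p=\gamma((k+1)/m)-z(f_k)$. For large $m$ we have $z(f_k)\in Y$ and $|p|\leq(\Lambda+1)/m\leq\delta_1$. The claim provides $f_{k+1}$, with an error at most $C(\Lambda+1)^2/m^2\leq1/m$. Thus $|z(f_m)-\gamma(1)|\leq1/m$.
\end{proof}

Let $f\in\mathcal F_\lambda$ with $z=z(f)\in Z_\lambda$, let $\varphi\in C_c^\infty(B)$, and let $r<\min(\epsilon,1)$. By Proposition \ref{forward}, condition \eqref{local} applies to $f+t\varphi_r$ for small $|t|$. Differentiate at $t=0$, then let $r\to0$. By \eqref{lin} and \eqref{limit},
\[
\int\big(\sigma_{M^1(z)}-\sigma_{M^2(z)}\big)(\xi')\,\hat\varphi(\xi')\,d\xi'=0 .
\]
The symbols are homogeneous, so this identity extends by dilation to all $\varphi\in C_c^\infty(\R^n)$. Hence \eqref{S} holds at $z$. By Lemma \ref{reach}, such points are dense in $Z_\lambda$, for every $\lambda\in I$. Proposition \ref{rigid}, with $U_\lambda=Z_\lambda$, gives $A^1=A^2$ on $I\times G$.\qed

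\subsection{Proof of Theorem \ref{t3}}\label{s3}
We combine a sequence of concentrated data into one function. The idea of encoding infinitely many experiments in one input is known for evolution equations, see for instance \cite{KLLY}. Let $r_k=1/k!$ and
\[
g=\sum_{k\geq1}r_k^{1+\alpha/2}\chi_{r_k}.
\]
The series converges in $C^{2+\alpha/3}$, because $\norm{\chi_r}_{C^{2+\alpha/3}}\leq Cr^{-1-\alpha/3}$. Let $(y_i')$ be a dense sequence in $\R^{n-1}$ with $|y_i'|\leq i$. As measurement points we take
\[
X(r_ky_i')\quad\text{and}\quad X(2r_ky_i'),\qquad i\leq k,\quad k\geq k_0,
\]
with $k_0$ so large that they are defined. Since $kr_k\to0$, they form a sequence converging to $0$. By continuity, \eqref{seq} implies the same equality at $0$.

\emph{Claim.} Let $f\in\cD\cap C^{2+\alpha}(\partial\Omega)$ and $\lambda=f(0)$. Suppose that \eqref{seq} holds for $f+tg$ when $|t|$ is small. Then the point $z$ in \eqref{z} does not depend on $j$, and \eqref{S} holds at $z$ if $z\in Z_\lambda$.

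The first statement is the case $t=0$. For the second, set
\[
h_m(x')=\big[(\cN_1'(f)-\cN_2'(f))\chi_{r_m}\big](X(x'))
\]
for $x'$ near $0$. By \eqref{lin} and \eqref{est}, we have $|h_m|\leq C$, and the $\alpha$-H\"older seminorm of $\nabla h_m$ is at most $Cr_m^{-1-\alpha}$. Here $C$ may depend on $f$, and it is enlarged to cover the finitely many $m$ with $r_m>r_0$. By \eqref{limit},
\[
h_k(r_ky')\to h(y'):=\big(\sigma_{M^1(z)}-\sigma_{M^2(z)}\big)(D)\chi(y') .
\]
Differentiating \eqref{seq} in $t$, which Proposition \ref{forward} allows with $\beta=\alpha/3$, shows that $\sum_mr_m^{1+\alpha/2}h_m$ vanishes at $0$, $r_ky_i'$ and $2r_ky_i'$ for large $k$. Fix $y'=y_i'$ and write
\[
\Delta_kh_m=h_m(2r_ky')-2h_m(r_ky')+h_m(0).
\]
Then $|\Delta_kh_m|\leq C\min\{1,(r_k/r_m)^{1+\alpha}\}$. Therefore, as $k\to\infty$,
\[
|\Delta_kh_k|\leq C\sum_{m<k}(r_k/r_m)^{\alpha/2}+C\sum_{m>k}(r_m/r_k)^{1+\alpha/2}\longrightarrow0 .
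\]
So $h(2y')-h(0)=2(h(y')-h(0))$, and by density this holds for all $y'$. Since $h$ is bounded, it is constant. Since it tends to $0$ at infinity, it is zero. As $\hat\chi$ is real analytic and not identically zero, the two symbols coincide. The claim is proved.

(i) The map $(\lambda,\xi)\mapsto(\lambda,\nabla u^1_{\lambda+\xi\cdot x}(0))$ fixes each point of $I\times\{0\}$, and its differential there is the identity. Hence there is a positive continuous function $\varrho$ on $I$ with the following property. Every $\eta$ with $|\eta|<\varrho(\lambda)$ equals $\nabla u_f^1(0)$ for some $f=\lambda+\xi\cdot x$ to which the claim applies. The connected open set $U_\lambda=\Phi_\lambda^1(\{|\eta|<\varrho(\lambda)\})$ then lies in $\Phi_\lambda^2(G)$, hence in $Z_\lambda$, and \eqref{S} holds on it. Proposition \ref{rigid} gives $A^1=A^2$ for $|\eta|<\varrho(\lambda)$.

(ii) Fix $\lambda$. Let $f\in\mathcal F$ satisfy $f(0)=0$ and $\lambda+f\in\cD_1$, and put
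\[
f_t=\lambda+\nabla'f(0)\cdot x'+t|x|^2\in E .
\]
Since $|x_n|\leq C|x|^2$ on $\partial\Omega$, we have $f_{-t}\leq\lambda+f\leq f_t$ on $\partial\Omega$ for large $t$, with equality at $0$. The comparison principle gives
\[
\partial_nu^1_{f_{-t}}(0)\leq\partial_nu^1_{\lambda+f}(0)\leq\partial_nu^1_{f_t}(0).
\]
The function $t\mapsto\partial_nu^1_{f_t}(0)$ is continuous on $\R$, because $E\subset\cD$. So $\nabla u^1_{f_t}(0)=\nabla u^1_{\lambda+f}(0)$ for some $t\in\R$.

Now apply Lemma \ref{reach} to the pair $(a^1,a^1)$, for which \eqref{local} is trivial. It shows that the points $\Phi_\lambda^1(\nabla u^1_{f_t}(0))$ obtained in this way are dense in $\Phi_\lambda^1(G)$. By the claim, \eqref{S} holds on a dense subset of $Z_\lambda$. Proposition \ref{rigid} concludes the proof.\qed

\subsection{Proof of Corollary \ref{c1}}
In each case $a^1(\lambda,0)=a^2(\lambda,0)$, so the two coefficients have the same projections $\Pi_k(\lambda)$. For a unit vector $e$ in the range of $\Pi_k(\lambda)$,
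\[
(A^1-A^2)(\lambda,\eta)\cdot e=(\gamma_k^1-\gamma_k^2)(\lambda,\eta)\;\eta\cdot e .
\]
If the Taylor polynomial of order $\ell$ of the left side vanishes at $\eta=0$, so does that of order $\ell-1$ of $\gamma_k^1-\gamma_k^2$. If the left side vanishes on an open set of $\eta$, so does $\gamma_k^1-\gamma_k^2$, by continuity across the hyperplane $\eta\cdot e=0$.\qed

\section{Proof of the stability estimate}

We prove Theorem \ref{t4}. Let $m=\ell+3$. The polynomial $A^j_{0,k}$ involves only $D_\eta^{k-1}a^j(\lambda,0)$, so the $A^j_{i,k}$ with $i+k\leq m$ are defined and bounded on $I$. For $k\leq\ell$ and $i+k\leq m$, differentiate \eqref{affine} $i$ times in $\lambda$:
\begin{equation}\label{diff}
\partial_\lambda^id_k^j(\lambda,x\cdot\omega)(x_l)=i!\,A^j_{i,k}(\omega)\cdot\nu(x_l)+\mathcal R_{i,k,l} .
\end{equation}
By the chain rule, $\mathcal R_{i,k,l}$ is a fixed smooth function of $\omega$ and of the $A^j_{i',k'}$ with $k'<k$ and $i'+k'\leq i+k$. By the hypotheses, these entries lie in a compact convex set, determined by $K$, on which $A_{0,1}\geq K^{-1}\mathrm{Id}$. On this set $\mathcal R_{i,k,l}$ is bounded and Lipschitz, uniformly for $|\omega|=1$.

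Let $e_k(\lambda)=(d_k^1-d_k^2)(\lambda,x\cdot\omega)(x_l)$, and let $\norm\cdot$ denote the supremum over $\lambda$, $\omega$ and $l$. Then $\norm{e_k}=\delta_k/k!$. By \eqref{diff}, $\norm{\partial_\lambda^ie_k}\leq C$ for $i\leq m-k$. Subtract the identities \eqref{diff} for $j=1,2$. Since the normals form a basis, we obtain
\[
\norm{A^1_{i,k}-A^2_{i,k}}\leq C\norm{\partial_\lambda^ie_k}+C\sum_{k'<k,\ i'+k'\leq i+k}\norm{A^1_{i',k'}-A^2_{i',k'}} .
\]
Induction on $k$ gives the Lipschitz estimate
\begin{equation}\label{lip}
\norm{A^1_{0,N}-A^2_{0,N}}\leq C\sum_{k=1}^N\sum_{i=0}^{N-k}\norm{\partial_\lambda^ie_k} .
\end{equation}
We interpolate only at this last stage. For $i\leq N-k$, the Landau--Kolmogorov inequality on $I$ and the bound $\delta_k\leq C$ give
\[
\norm{\partial_\lambda^ie_k}\leq C\delta_k^{1-\frac i{m-k}}\leq C\delta_k^{\frac{m-N}{m-k}} .
\]
We insert this in \eqref{lip}. By polarization, the left side of \eqref{lip} controls $\sup_{\lambda\in I}|D_\eta^N(A^1-A^2)(\lambda,0)|$, and the theorem follows.\qed

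\end{document}
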